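# The multi-species Guerra sum rule from the heat equation and the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the replica symmetry breaking sum rule and bound of Barra, Contucci, Mingione and Tantari for the multi-species Sherrington–Kirkpatrick model. We apply one constant-coefficient differential operator to each step of the Parisi recursion, and each step yields one term of the sum rule. The proof uses no probability cascades, no stochastic calculus, and no integration by parts against tilted measures.

## 1. Introduction

The main theorem of Barra, Contucci, Mingione and Tantari [3, Theorem 1.3] expresses the pressure of the multi-species SK model as a Parisi-type functional minus an explicit remainder. The remainder is nonnegative when the interaction matrix is positive semidefinite. The one-species case is due to Guerra [5], and Panchenko [7] proved that the resulting bound is asymptotically sharp.

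**Known proofs.** The difficulty is to differentiate Guerra's interpolating pressure, which is defined by nested nonlinear averages. I know of three approaches.

1. *Integration by parts against tilted measures.* Guerra [5, Lemmas 2 and 3] writes the derivative as an expectation with a product of $K$ tilting weights, and then integrates by parts. He must differentiate each weight in the disorder of each level, which takes six formulas, and then recombine the resulting double sums. The paper [3] follows this route and states the outcome as its Proposition A.2.

2. *Ruelle probability cascades.* This is the standard simplification. It is due to Aizenman, Sims and Starr [1], and is carried out for the present model in [7, Section 2]. The derivative is then easy, but one must first construct the cascades and prove, from invariance properties of Poisson processes, that they represent the Parisi recursion. That gives the inequality. Recovering the remainder in Guerra's form takes further theorems on marked cascades, due to Panchenko and Talagrand [8, Theorems 3 and 4].

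3. *Stochastic calculus.* Boursier and Mourrat [4], in work building on Aronow and Lopatto [2], obtain derivative identities without cascades on the way to much stronger results. They use an $N$-dimensional semilinear parabolic equation, an associated diffusion, and Itô's formula.

**What is new.** The theorem is not new, nor is the interpolation, which is part of its statement. The contribution is the proof of the derivative formula.

To level $l$ we attach an operator $L_l$, whose coefficients are the time derivative of the total covariance of levels $0,\dots,l$. Gaussian averaging over level $l$ intertwines $L_l$ with $L_{l-1}$. Applying $L_{l-1}$ to the definition of the recursion therefore gives a one-step identity, (10) below, and iterating it gives the sum rule.

This identity replaces both the weight calculus of the first approach and the point-process theory of the second. It gives the exact remainder, and it covers degenerate parameters ($m_l=0$, $m_l=1$, repeated values) without approximation. Section 4 shows that the inequality alone needs no replicas or Gibbs averages either.

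The ingredients are classical. Differentiating a Cole–Hopf step by the heat equation is routine for the one-dimensional Parisi functional (see [9]). With a single level, the argument of Section 4 is the usual proof of Kahane's convexity inequality [6]. I am not aware of an earlier proof of the sum rule along these lines.

## 2. The theorem

This section contains the definitions needed for the statement. Throughout, $\frac1m\log \mathbb E e^{mX}$ means $\mathbb EX$ when $m=0$.

### The model

Partition $\{1,\dots,N\}$ into nonempty species $I_s$, $s\in\mathcal S$. Let $s(i)$ be the species of $i$, let $\alpha_s=|I_s|/N$, and let $\Sigma=\{-1,1\}^N$. Let the $J_{ij}$ be independent centered Gaussians with variances $\Delta^2_{s(i)s(j)}$, where $\Delta^2_{sp}=\Delta^2_{ps}$. Given fields $h_s\in\mathbb R$, write $h\cdot\sigma=\sum_i h_{s(i)}\sigma_i$ and set

$$
H_N(\sigma)=-\frac1{\sqrt N}\sum_{i,j}J_{ij}\sigma_i\sigma_j,
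\qquad
p_N=\frac1N\,\mathbb E\log\sum_{\sigma\in\Sigma}e^{-H_N(\sigma)+h\cdot\sigma}.
$$

Define the overlap vector $R=(R_s)$, the interaction matrix and its quadratic form by

$$
R_s(\sigma,\tau)=\frac1{|I_s|}\sum_{i\in I_s}\sigma_i\tau_i,\qquad
\mathbf\Delta=(\alpha_s\alpha_p\Delta^2_{sp})_{s,p},\qquad
\xi(u)=(u,\mathbf\Delta u).
$$

The covariance of $H_N$ is $N\xi(R)$.

### The trial pressure

Fix numbers $0=m_0\le m_1\le\dots\le m_{K+1}=1$ and vectors $\mathbf 0=q_0\le q_1\le\dots\le q_K=\mathbf 1$ in $[0,1]^{\mathcal S}$, ordered coordinatewise. The weights $w_l=m_{l+1}-m_l$, $0\le l\le K$, are nonnegative and sum to $1$. The "ziggurat" order parameter is $x(u)=\sum_l w_l1_{\{u\ge q_l\}}$.

Put $Q^s_l=2(\mathbf\Delta q_l)_s/\alpha_s$. This is nondecreasing in $l$ because $\mathbf\Delta$ has nonnegative entries. Put $x_s(v)=\sum_l w_l1_{\{v\ge Q_l^s\}}$, which equals $m_l$ on $[Q^s_{l-1},Q^s_l)$. Let $f_s$ solve the Parisi equation

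$$
\partial_vf_s+\tfrac12\partial_b^2f_s+\tfrac12x_s(v)(\partial_bf_s)^2=0,
\qquad f_s(Q^s_K,b)=\log\cosh b.
$$

As usual, this means the Cole–Hopf solution: with $z$ a standard Gaussian,

$$
f_s(v,b)=\frac1{m_l}\log\mathbb E\exp\Big(m_lf_s\big(Q^s_l,\;b+z\sqrt{Q^s_l-v}\,\big)\Big),
\qquad Q^s_{l-1}\le v\le Q^s_l. \tag{1}
$$

The trial pressure is

$$
p_{\rm RSB}(x)=\log2+\sum_s\alpha_sf_s(0,h_s)-\frac12\int_{\widetilde\Gamma}x(u)\,\nabla\xi(u)\cdot du .
$$

Here $\widetilde\Gamma$ is any path from $\mathbf 0$ to $\mathbf 1$ through the $q_l$ that is nondecreasing in each coordinate, as is implicit in [3]. The condition $u\ge q_l$ selects the part of the path from $q_l$ to $\mathbf 1$, so

$$
\int_{\widetilde\Gamma}x(u)\,\nabla\xi(u)\cdot du=\sum_{l=0}^Kw_l\big(\xi(\mathbf 1)-\xi(q_l)\big). \tag{2}
$$

### The deformed averages

For $t\in[0,1]$, define random vectors in $\mathbb R^\Sigma$ by

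$$
g_0(\sigma)=-\sqrt t\,H_N(\sigma),\qquad
g_l(\sigma)=\sqrt{1-t}\,\sum_i\sqrt{Q_l^{s(i)}-Q_{l-1}^{s(i)}}\;z_{l,i}\,\sigma_i\quad(1\le l\le K),
$$

where the $z_{l,i}$ are standard Gaussians, independent of each other and of $J$. For a function $U$ of $(t,y)\in[0,1]\times\mathbb R^\Sigma$, let $P_lU(t,y)=\mathbb E\,U(t,y+g_l)$. The recursion is

$$
F_K(t,y)=\log\sum_\sigma e^{y_\sigma+h\cdot\sigma},
\qquad
F_{l-1}=\frac1{m_l}\log P_l\,e^{m_lF_l}\quad(l=K,\dots,0). \tag{3}
$$

Define the tilted averages $M_l$ and the vectors $\omega_l=\omega_l(t,y)\in\mathbb R^\Sigma$ by

$$
M_lU=e^{-m_lF_{l-1}}P_l\big(e^{m_lF_l}U\big),\qquad
\omega_K(\sigma)=e^{y_\sigma+h\cdot\sigma-F_K},\qquad
\omega_{l-1}=M_l\omega_l .
$$

Each $M_l$ preserves positivity and constants, so each $\omega_l$ is a probability vector. For a matrix $A$ indexed by $\Sigma$, write $A[v]=\sum_{\sigma,\tau}A(\sigma,\tau)v(\sigma)v(\tau)$, and set

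$$
\langle A\rangle_{l,t}=\big(M_0M_1\cdots M_l\,A[\omega_l]\big)(t,0). \tag{4}
$$

This is the average of $A$ under a probability measure on $\Sigma^2$.

These are exactly the deformed averages of [5, Section 4], which [3] adopts. The partition functions there are $Z_l=\exp F_l(t,g_0+\dots+g_l)$, and $M_l$ is the average over level $l$ with weight $Z_l^{m_l}/\mathbb E_lZ_l^{m_l}$.

**Theorem** ([3, Theorem 1.3]). *For every $N$ and every choice of the parameters above,*

$$
p_N=p_{\rm RSB}(x)-\frac12\sum_{l=0}^K(m_{l+1}-m_l)\int_0^1\Big\langle\big(R-q_l,\,\mathbf\Delta(R-q_l)\big)\Big\rangle_{l,t}\,dt. \tag{5}
$$

*If $\mathbf\Delta$ is positive semidefinite, then $p_N\le p_{\rm RSB}(x)$ for every $x$, and hence $p_N\le\inf_xp_{\rm RSB}(x)$.*

## 3. Proof

Let $\varphi(t)=F_{-1}(t,0)/N$. We compute $\varphi'$ on $(0,1)$. The routine justification for differentiating under expectations is given at the end.

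**Step 1: two rules of calculus.** Write $\partial_\sigma=\partial/\partial y_\sigma$ and $\nabla=(\partial_\sigma)_{\sigma\in\Sigma}$. Let $C_l$ be the covariance matrix of $g_l$. Then

$$
C_0=tN\xi(R),\qquad C_l=2(1-t)N\big(R,\mathbf\Delta(q_l-q_{l-1})\big)\quad(l\ge1).
$$

With a dot denoting $d/dt$, put $B_{-1}=0$ and

$$
B_l=\dot C_0+\dots+\dot C_l=N\xi(R)-2N(R,\mathbf\Delta q_l)=N\xi(R-q_l)-N\xi(q_l). \tag{6}
$$

Define

$$
L_l=\partial_t+\frac12\sum_{\sigma,\tau}B_l(\sigma,\tau)\,\partial_\sigma\partial_\tau\qquad(-1\le l\le K).
$$

The matrix $B_l$ may be indefinite. This is harmless, because we only apply $L_l$ and never solve an equation for it.

The first rule comes from the heat equation

$$
\partial_tP_lU=P_l\Big(\partial_tU+\frac12\sum_{\sigma,\tau}\dot C_l(\sigma,\tau)\,\partial_\sigma\partial_\tau U\Big).
$$

(To check this, write $g_l=\sqrt c\,\sum_az_av_a$, with fixed vectors $v_a$, independent standard Gaussians $z_a$, and $c=t$ or $1-t$. Then $\frac{\dot c}{2\sqrt c}\mathbb E[z_a\,v_a\cdot\nabla U]=\frac{\dot c}2\mathbb E[(v_a\cdot\nabla)^2U]$.) Since $P_l$ commutes with every $\partial_\sigma$, and $B_{l-1}+\dot C_l=B_l$, we get

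$$
L_{l-1}P_l=P_lL_l. \tag{7}
$$

The second rule is the chain rule: for a smooth function $\psi$ of one variable,

$$
L_l\,\psi(F)=\psi'(F)\,L_lF+\tfrac12\psi''(F)\,B_l[\nabla F]. \tag{8}
$$

**Step 2: apply them to the recursion.** Fix $0\le l\le K$ and let $\psi(a)=\int_0^ae^{m_lb}\,db$. Whether or not $m_l=0$, the recursion (3) says that

$$
\psi(F_{l-1})=P_l\,\psi(F_l). \tag{9}
$$

Applying $\nabla$ to (9) gives $\nabla F_{l-1}=M_l\nabla F_l$. Since $\nabla F_K=\omega_K$, it follows that $\nabla F_l=\omega_l$ for all $l$.

Now apply $L_{l-1}$ to (9), use (7) and (8), and divide by $e^{m_lF_{l-1}}$:

$$
L_{l-1}F_{l-1}+\frac{m_l}2B_{l-1}[\omega_{l-1}]
=M_l\Big(L_lF_l+\frac{m_l}2B_l[\omega_l]\Big).
$$

In terms of $r_l=L_lF_l+\frac12m_{l+1}B_l[\omega_l]$, this reads

$$
\boxed{\;r_{l-1}=M_l\Big(r_l-\frac{w_l}2\,B_l[\omega_l]\Big).\;} \tag{10}
$$

At one end, $r_{-1}=\partial_tF_{-1}$. At the other end, $m_{K+1}=1$, and $e^{F_K}=\sum_\sigma e^{y_\sigma+h\cdot\sigma}$ has no $t$-dependence and no mixed derivatives. So (8), (6) and $R(\sigma,\sigma)=q_K=\mathbf 1$ give

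$$
r_K=e^{-F_K}L_Ke^{F_K}=\frac12\sum_\sigma B_K(\sigma,\sigma)\,\omega_K(\sigma)=-\frac N2\,\xi(\mathbf 1).
$$

Iterate (10) and evaluate at $y=0$. By (4), (6) and $\sum_lw_l=1$,

$$
\begin{aligned}
\varphi'(t)&=-\frac12\xi(\mathbf 1)-\frac1{2N}\sum_{l=0}^Kw_l\langle B_l\rangle_{l,t}\\
&=-\frac12\sum_{l=0}^Kw_l\big(\xi(\mathbf 1)-\xi(q_l)\big)-\frac12\sum_{l=0}^Kw_l\big\langle\xi(R-q_l)\big\rangle_{l,t}.
\end{aligned} \tag{11}
$$

**Step 3: the endpoints.** At $t=1$ we have $g_1=\dots=g_K=0$, so $\varphi(1)=p_N$.

At $t=0$, for $y$ of the form $y_\sigma=\sum_ib_i\sigma_i$, we have

$$
F_l(0,y)=N\log2+\sum_if_{s(i)}\big(Q_l^{s(i)},\,h_{s(i)}+b_i\big)\qquad(0\le l\le K).
$$

For $l=K$ this is the factorization of the sum over $\sigma$. It passes from $l$ to $l-1$ by (1), because adding $g_l$ shifts the $b_i$ by independent Gaussians of variances $Q_l^{s(i)}-Q_{l-1}^{s(i)}$. Since $g_0=0$ at $t=0$, we obtain $\varphi(0)=\log2+\sum_s\alpha_sf_s(0,h_s)$.

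Integrating (11) over $[0,1]$ and using (2) gives the sum rule (5). If $\mathbf\Delta$ is positive semidefinite, every integrand in (5) is nonnegative, and the bounds follow.

**Regularity.** Put $t=\sin^2\theta$, so that $g_0=Y_0\sin\theta$ and $g_l=Y_l\cos\theta$ for $l\geq1$, with fixed Gaussian vectors $Y_l$. We claim that each $F_l$ is smooth in $(\theta,y)$, and that each of its derivatives of order at least one is bounded.

This holds for $F_K$, whose derivatives are polynomials in the $\omega_K(\sigma)$. Suppose it holds for $F_l$, and let $X=F_l(\theta,y+g_l)-F_l(\theta,y)$. Uniformly in $(\theta,y)$, we have $|X|\le C|Y_l|$ for a constant $C$, and each derivative of $X$ is bounded by a polynomial in $|Y_l|$. By dominated convergence, $\mathbb EX$ and $\mathbb Ee^{m_lX}$ are smooth with bounded derivatives. Also $\mathbb Ee^{m_lX}\ge\mathbb Ee^{-C|Y_l|}>0$. Hence the claim holds for $F_{l-1}=F_l+\frac1{m_l}\log\mathbb Ee^{m_lX}$.

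It follows that $\varphi$ is continuous on $[0,1]$ and smooth on $(0,1)$. Moreover, $\psi(F_l)$ and its derivatives grow at most exponentially in $y$, locally uniformly in $t\in(0,1)$. This justifies the differentiations and the use of the heat equation above. ∎

## 4. The inequality alone follows from concavity

The proof is complete. This section shows how much of it can be dropped if one wants only the bound, which is the purpose of the usual cascade argument. The objects $M_l$, $\omega_l$ and $\langle\cdot\rangle_{l,t}$ are then unnecessary, and Step 2 reduces to one inequality.

Assume that $\mathbf\Delta$ is positive semidefinite. As in [1], for each $l\ge1$ add to all coordinates of $g_l$ the same independent centered Gaussian, of variance $tN(\xi(q_l)-\xi(q_{l-1}))\ge0$. Keep the notation $P_l,F_l,B_l,L_l$ for the modified objects. Rule (7) still holds, by the heat equation for each of the two summands of $g_l$. Now

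$$
B_l=N\xi(R-q_l).
$$

So every $B_l$ has nonnegative entries, and $B_K$ has zero diagonal.

Let $U_l=e^{m_{l+1}F_l}$ if $m_{l+1}>0$, and $U_l=F_l$ otherwise. The recursion becomes

$$
U_K=\sum_\sigma e^{y_\sigma+h\cdot\sigma},\qquad U_{l-1}=P_l\,\chi_l(U_l),\qquad
\chi_l(u)=\begin{cases}u^{m_l/m_{l+1}},&m_l>0,\\ m_{l+1}^{-1}\log u,&m_l=0<m_{l+1},\\ u,&m_{l+1}=0.\end{cases}
$$

Each $\chi_l$ is increasing, so every $\nabla U_l$ has nonnegative entries. Each $\chi_l$ is concave, because $m_l\le m_{l+1}$. Starting from $L_KU_K=0$, rules (7) and (8) give, by downward induction,

$$
L_{l-1}U_{l-1}=P_l\Big(\chi_l'(U_l)\,L_lU_l+\tfrac12\chi_l''(U_l)\,B_l[\nabla U_l]\Big)\le0 .
$$

At $l=0$ this says that $\partial_tF_{-1}\le0$.

Adding a constant to all coordinates of $y$ adds that constant to each $F_l$. The extra Gaussians therefore only change $F_{-1}(t,0)/N$ from $\varphi(t)$ to

$$
\varphi(t)+\frac t2\sum_{l=1}^Km_l\big(\xi(q_l)-\xi(q_{l-1})\big).
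$$

The sum equals (2), since $m_l=w_0+\dots+w_{l-1}$. Comparing $t=1$ with $t=0$ by Step 3 gives $p_N\le p_{\rm RSB}(x)$.

In words, the partition function solves a linear equation, and each step of the Parisi recursion, being an increasing concave function followed by a Gaussian average, takes supersolutions to supersolutions.
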